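\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\der}{\partial}
\newcommand{\D}{{\cal D}}
\newcommand{\cP}{{\cal P}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Equivalence between scalar-tensor theories of arbitrary order and Eckart fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all local scalar-tensor theories that are equivalent to general relativity with an effective imperfect fluid obeying Eckart's laws of shear viscosity and heat conduction. The Lagrangian may depend in any smooth way on the scalar field, the curvature and finitely many of their derivatives. No form is assumed for the effective gravitational coupling, the temperature or the transport coefficients. Locally, and up to a divergence, these theories are exactly ${\cal L}=F(\phi)R/2+P(\phi,X,\nabla^2\phi,\nabla\phi\cdot\nabla X)$, where $P$ solves the homogeneous Monge--Amp\`ere equation in its last two arguments. Earlier selections of this kind were made within finite lists of operators. We also characterize the theories that obey the viscosity law alone. It follows that, at any derivative order, only k-essence gives a perfect fluid, only viable Horndeski theories give an Eckart fluid with second-order equations, and the viscosity law forces cosmological gravitational waves to be luminal.
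\end{abstract}

\maketitle

\section{introduction}\label{sec-intro}

A modified theory of gravity can be compared with general relativity (GR) by moving all the non-Einsteinian terms to the right-hand side of its equations and reading them as a fluid. Take an action $S=\int d^4x\sqrt{|g|}\,{\cal L}$ for a metric and one scalar field $\phi$, with matter coupled to the metric only. We use the signature $(-+++)$ and set $8\pi G_N=1$. For any nowhere vanishing function $F$, the metric equations $E_{\mu\nu}=T^\text{mat}_{\mu\nu}$ can be written as
\be
G_{\mu\nu}=\frac1F\left(T^\text{mat}_{\mu\nu}+T_{\mu\nu}\right),\qquad T_{\mu\nu}\equiv FG_{\mu\nu}-E_{\mu\nu},\qquad E_{\mu\nu}\equiv\frac{2}{\sqrt{|g|}}\frac{\delta S}{\delta g^{\mu\nu}}.\label{split}
\ee
When $X\equiv-(\nabla\phi)^2/2$ is positive, the scalar field defines the 4-velocity $u_\mu=\nabla_\mu\phi/\sqrt{2X}$ and the projector $h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$. The effective stress-energy tensor (SET) then takes the imperfect fluid form
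\be
T_{\mu\nu}=\rho\,u_\mu u_\nu+p\,h_{\mu\nu}+2q_{(\mu}u_{\nu)}+\pi_{\mu\nu}.\label{fluid}
\ee
This picture was developed for non-minimally coupled and Brans--Dicke fields in Refs.~\cite{madsen,pimentel,cote}, and for kinetic gravity braiding in Ref.~\cite{pujolas}. Quiros, Nucamendi, De Arcia, Gonzalez and Horta-Rangel \cite{quiros} extended it to the viable Horndeski and beyond Horndeski theories,
\be
{\cal L}_\text{vhorn}=G_2(\phi,X)-G_3(\phi,X)\nabla^2\phi+G_4(\phi)R,\qquad
{\cal L}_\text{vbhorn}=f(\phi,X)R+\frac{3f_{,X}^2}{2f}(\nabla X)^2.\label{viable}
\ee

Every symmetric tensor can be written as in \eqref{fluid}. What makes it the SET of a viscous, heat-conducting fluid is a set of constitutive relations. The simplest ones are due to Eckart \cite{eckart}:
\begin{align}
\pi_{\mu\nu}&=-2\eta\,\sigma_{\mu\nu},\label{visc}\\
q_\mu&=-{\cal K}\left(D_\mu{\cal T}+{\cal T}\dot u_\mu\right).\label{heat}
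\end{align}
Here $\sigma_{\mu\nu}$ is the shear, a dot stands for $u^\mu\nabla_\mu$, $D_\mu$ is the spatial derivative, and $\eta$, ${\cal K}$, ${\cal T}$ are the shear viscosity, the conductivity and the temperature.

These laws hold in first-generation scalar-tensor gravity \cite{giusti1}. Giusti, Zentarra, Heisenberg and Faraoni \cite{giusti2} found that they hold for ${\cal L}_\text{vhorn}$ and fail for general Horndeski theories. Miranda, Vernieri, Capozziello and Faraoni \cite{miranda} classified the Newtonian fluids within the Horndeski class. Pereira and Mimoso \cite{mimoso} examined the heat law for $F(\phi,X)R$ theories.

The most general analysis we know of is that of Pereira \cite{pereira}. It starts from an action made of $f(\phi,X,R)$, the coupling $G^{\mu\nu}\nabla_\mu\nabla_\nu\phi$ and all the operators up to cubic order in $\nabla_\mu\nabla_\nu\phi$, with a fixed choice of $F$. It shows that the two laws fix the viscosity and impose an integrability condition on the non-linear operators. Some theories outside the Horndeski class survive, and covariant degeneracy removes them. Other curvature invariants, derivatives of the curvature and operators beyond cubic order are left out of that work. It is therefore open whether cancellations among such terms, or another choice of $F$, can produce further Eckart fluids.

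In this paper we settle this question with no ansatz for the Lagrangian. We prove that a local scalar-tensor theory of any derivative order obeys \eqref{visc} and \eqref{heat} if and only if it is locally equivalent to
\be
{\cal L}=\frac12F(\phi)R+P(\phi,X,\theta,\dot X),\qquad \Delta\equiv P_{,\theta\theta}P_{,\dot X\dot X}-P_{,\theta\dot X}^2=0,\label{main}
\ee
where $\theta=\nabla_\mu u^\mu$. Since
\be
\nabla^2\phi=\sqrt{2X}\,\theta+\frac{\dot X}{\sqrt{2X}},\qquad \nabla\phi\cdot\nabla X=\sqrt{2X}\,\dot X,\label{boxphi}
\ee
this is the form quoted in the abstract. The ``if'' part is a short calculation, which carries the integrability idea of Ref.~\cite{pereira} over to non-polynomial $P$. The new content is the ``only if'' part. Instead of computing field equations, we use the symmetry of the second variation and the Noether identity, which are available for every action.

The paper is arranged as follows. In section \ref{sec-2} we work out the fluid of the theories \eqref{main}. Section \ref{sec-3} describes the general class of theories and our tools. The viscosity law is solved in section \ref{sec-4}. In section \ref{sec-5} we add the heat law, prove the equivalence and go through particular cases. Cosmology is considered in section \ref{sec-6}, and section \ref{sec-7} contains the discussion and conclusion.

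\section{the scalar field as an Eckart fluid}\label{sec-2}

Since $X>0$, we may use $t=-\phi$ as the time coordinate:
\be
ds^2=-N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad N=\frac1{\sqrt{2X}},\qquad v\equiv\sqrt{\det h_{ij}}.
\ee
Then $u^\mu$ is the unit normal to the slices. We write $d$ for the exterior derivative along the slices, and $\dv s=v^{-1}\der_i(vs^i)$. The operator $\D=\der_t-\pounds_\beta$ acts on spatial tensors and densities, and on scalars it gives $\D f=N\dot f$. We have
\be
\dot u=d\ln N=-\frac{dX}{2X},\qquad z\equiv\D N=-N^4\dot X,\qquad \vartheta\equiv\frac{\D v}{v}=N\theta.
\ee

In this notation the heat law \eqref{heat} reads
\be
q=\kappa\,dy,\qquad y=N{\cal T},\qquad\kappa=-{\cal K}/N.\label{kdy}
\ee
It implies the integrability condition
\be
q\wedge dq=0.\label{frob}
\ee
Conversely, by the Frobenius theorem, \eqref{frob} gives \eqref{kdy} near any point where $q\neq0$. The freedom $y\to\text{const}\pm y$ allows us to make ${\cal T}$ and ${\cal K}$ positive there.

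Consider any covariant piece $S'$ of the action, and decompose its SET $-(2/\sqrt{|g|})\,\delta S'/\delta g^{\mu\nu}$ as in \eqref{fluid}. Since $\delta g_{\mu\nu}=-2u_\mu u_\nu\delta N/N-2u_{(\mu}\delta\beta_{\nu)}/N+\delta h_{\mu\nu}$, we obtain
\be
\delta S'=\int dt\,d^3x\left(-v\rho'\,\delta N+vq'_i\,\delta\beta^i+Np'\,\delta v+\tfrac12Nv\,\pi'^{ij}\delta h_{ij}\right).\label{variation}
\ee

Let us apply this to an arbitrary function $P(\phi,X,\theta,\dot X)$, for which $\sqrt{|g|}\,P=v\,\cP(t,N,z,\vartheta)$. The variations are $\delta z=\D\delta N-\delta\beta\cdot dN$ and $\delta\vartheta=\D(\delta v/v)-\dv\delta\beta$. Hence $\pi'=0$ and
\be
q'=d\cP_{,\vartheta}-\cP_{,z}\,dN,\qquad Np'=\cP-\vartheta\cP_{,\vartheta}-\D\cP_{,\vartheta},\qquad \rho'=-\cP_{,N}+\vartheta\cP_{,z}+\D\cP_{,z}.\label{calP}
\ee
The term $F(\phi)R/2$ gives $E_{\mu\nu}=FG_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\nabla^2F$. Adding the two contributions, the fluid of ${\cal L}=FR/2+P$ has
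\begin{align}
\rho&=2XP_{,X}+\theta P_{,\theta}+\dot XP_{,\dot X}-P-2X\nabla_\mu(P_{,\dot X}u^\mu)-\dot F\theta,\nonumber\\
p&=P-\nabla_\mu(P_{,\theta}u^\mu)+\ddot F+\tfrac23\dot F\theta,\nonumber\\
q_\mu&=D_\mu P_{,\theta}+\left(2XP_{,\dot X}+\dot F\right)\dot u_\mu,\qquad \pi_{\mu\nu}=-\dot F\sigma_{\mu\nu}.\label{quantities}
\end{align}
The viscosity law holds for every $P$, with $\eta=\dot F/2$. For the heat flux we find
\be
q\wedge dq=-dP_{,\theta}\wedge dP_{,\dot X}\wedge dX=-\Delta\;d\theta\wedge d\dot X\wedge dX.\label{qdq}
\ee
The three gradients on the right can be prescribed freely at a point. Hence \eqref{frob} holds for all configurations if and only if $\Delta=0$.

One member of this family will serve as a reference:
\be
{\cal L}_F=\tfrac12F(\phi)R+\dot F\theta:\qquad \rho=0,\quad p=\tfrac23\dot F\theta,\quad q_\mu=0,\quad\pi_{\mu\nu}=-\dot F\sigma_{\mu\nu}.\label{LF}
\ee
Up to a divergence it belongs to the first of the two Newtonian classes of Ref.~\cite{miranda}.

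\section{scalar-tensor theories of arbitrary order}\label{sec-3}

From now on ${\cal L}$ is any scalar that depends smoothly on $g_{\mu\nu}$, $\phi$ and finitely many of their derivatives. The values of the fields and their derivatives at a point form a \emph{jet}. We only require ${\cal L}$ to be defined on an open, diffeomorphism invariant set of jets with $X>0$. Non-polynomial and parity-violating terms are allowed. Two theories are \emph{equivalent} on a set of jets if they have the same $E_{\mu\nu}$ there. Their scalar equations then agree as well, by the Bianchi identity, because $\nabla_\mu\phi\neq0$.

We say that a theory \emph{obeys the viscosity law} if at each jet there are numbers $F\neq0$ and $\eta$ for which \eqref{split} and \eqref{visc} hold. We shall see that this determines $F$, as a smooth function, on an open dense set of jets. We call it an \emph{Eckart theory} if, in addition, the resulting heat flux satisfies \eqref{frob}. Thus ${\cal K}$ and ${\cal T}$ only have to exist configuration by configuration, and they could in principle be non-local. As in Ref.~\cite{pereira}, the two laws are required off shell, and no condition is put on the pressure.

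A \emph{local function} is a smooth function of $t$, $x^i$ and finitely many derivatives of $N$, $\beta^i$, $h_{ij}$. The derivatives $\der_t$ and $\der_i$ act on local functions as total derivatives. If $e$ is a variation of the fields, the variation $\delta_ef$ of a local function is a linear differential operator acting on $e$, and $\delta_e$ commutes with $\der_t$ and $\der_i$. A \emph{box} is a product of open intervals in the coordinates of jet space.

We use three tools. The first is the symmetry of the second variation of an action for compactly supported variations, that is, the Helmholtz conditions (see Ref.~\cite{olver}, chapter 5). The second is that principal symbols multiply under composition. In particular:
\begin{quote}
(S) If $W$ is a first-order scalar operator with nowhere vanishing symbol, and $O$ is a linear differential operator with $W\circ O=0$, then $O=0$.
\end{quote}
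The third turns a dependence among gradients into a dependence that is the same for all configurations.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $f$ and $y^1,\dots,y^n$, with $0\le n\le2$, be local functions on an open set of jets. Suppose that the $dy^A$ are linearly independent and that $df=a_A\,dy^A$. Then near each jet $f$ is a function of $t,y^1,\dots,y^n$ only.}

\medskip\noindent\emph{Proof.} Since $n\le2$, there is locally a non-zero spatial vector $W$ with $W\cdot dy^A=0$. Contracting $da_A\wedge dy^A=0$ with $W$ gives $W\cdot da_A=0$. Put $\omega=\delta f-a_A\delta y^A$. The variation of $df=a_Ady^A$ gives $d\omega=\delta a_A\,dy^A-\delta y^Ada_A$, so that $W\cdot d\omega=0$. By (S), $\omega=0$. At fixed $t$, the differential of $f$ on jet space is therefore a combination of those of the $y^A$, both along the $\der_i$ and along all the variations. These directions span the tangent space. $\square$

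\section{theories that obey the viscosity law}\label{sec-4}

Let angular brackets denote the spatial trace-free part. The viscosity law says that
\be
E_{\langle\mu\nu\rangle}=FG_{\langle\mu\nu\rangle}+2\eta\,\sigma_{\mu\nu}.\label{tracefree}
\ee
We have $\sigma_{ij}=\der_th_{\langle ij\rangle}/2N+\dots$ and $G_{\langle ij\rangle}=\der_t^2h_{\langle ij\rangle}/2N^2+\dots$, so these two tensors can be used as ten of the coordinates on jet space. They are linearly independent except on a closed set which is a finite union of submanifolds of codimension at least four. Off that set, \eqref{tracefree} defines $F$ and $\eta$ as local functions, of unknown order. We work there for the moment.

The variations of $F$ and $\eta$ are unknown, but we can choose test fields that do not see them. Let ${\cal W}$ be the three-dimensional space of symmetric, spatial, trace-free tensors that are orthogonal to both $G_{\langle\mu\nu\rangle}$ and $\sigma_{\mu\nu}$. Take compactly supported metric variations $e_{\mu\nu}$ and $e'_{\mu\nu}$ with values in ${\cal W}$. They leave $\sqrt{|g|}$, $X$, $u_\mu$ and $u^\mu$ unchanged. The Helmholtz conditions state that
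\be
H(e',e)=\int d^4x\sqrt{|g|}\;e'_{\mu\nu}\,\delta_eE^{\mu\nu}
\ee
is symmetric.

Insert $E^{\mu\nu}=FG^{\mu\nu}-T^{\mu\nu}$. The terms with $\delta F$, $\delta\eta$, $\delta\rho$, $\delta p$ and $\delta q^\mu$ all vanish on contraction with $e'_{\mu\nu}$. For the remaining ones we use the linearized Ricci tensor and $\delta K_{\mu\nu}=\frac12\pounds_ue_{\mu\nu}$, where $K_{\mu\nu}=\sigma_{\mu\nu}+\theta h_{\mu\nu}/3$. This gives
\be
H(e',e)=\int d^4x\sqrt{|g|}\;e'^{\mu\nu}\left[F\left(\nabla_\mu\nabla^\lambda e_{\nu\lambda}-\tfrac12\nabla^2e_{\mu\nu}\right)+\eta\,u^\lambda\nabla_\lambda e_{\mu\nu}+\dots\right],
\ee
where the omitted terms contain no derivatives of $e_{\mu\nu}$.

Now set $e=fw$ and $e'=f'w$, where $w$ is a section of ${\cal W}$ and $f$, $f'$ are test functions. After one integration by parts, the terms proportional to $F$ and the terms without derivatives of $f$, $f'$ are symmetric. What is left is
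\be
0=\int d^4x\sqrt{|g|}\;Z^\lambda\left(f'\nabla_\lambda f-f\nabla_\lambda f'\right),\qquad
Z^\lambda=\tfrac12|w|^2\nabla^\lambda F-(w^2)^{\lambda\mu}\nabla_\mu F+\eta|w|^2u^\lambda,
\ee
with $|w|^2=w_{\mu\nu}w^{\mu\nu}$. Hence $Z^\lambda=0$. Its time and space components give
\be
\eta=\tfrac12\dot F,\qquad\quad w^2\,DF=\tfrac12|w|^2\,DF\quad\text{for all }w\in{\cal W}.\label{Z}
\ee

Suppose that $DF\neq0$ at some jet, and let $n$ be the unit vector along it. By \eqref{Z}, $|wn|^2=|w|^2/2$. The map $w\mapsto wn$ is thus injective, and so it is a bijection of ${\cal W}$ onto the 3-space. Choose $w_0\in{\cal W}$ with $w_0n=n$. It is trace-free and has $|w_0|^2=2$, so its eigenvalues are $1,-1,0$. Let $n'\perp n$ be a unit vector with $w_0n'=0$, and choose $w_1\in{\cal W}$ with $w_1n=n'$. Polarizing \eqref{Z} shows that $(w_0w_1+w_1w_0)n$ is parallel to $n$. But this vector equals $w_0n'+w_1n=n'$, a contradiction.

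Therefore $dF=0$, and by Lemma 1 the coupling $F$ is locally a function of $t$ alone. A set of codimension four does not disconnect a box at fixed $t$. So $F$ is a single smooth, non-vanishing function of $\phi$ on any box in the domain, and by continuity \eqref{tracefree} holds on the whole box with $\eta=\dot F/2$.

Finally, subtract the reference Lagrangian \eqref{LF} and call the remainder $S_0$. Its SET has no anisotropic stress, and it has the same heat flux as the full theory. By \eqref{variation}, the absence of anisotropic stress means that $\delta S_0$ involves $\delta h_{ij}$ only through $\delta v$. The converse follows from the same formula. In consequence we have:

\medskip\noindent\textbf{Theorem 1.} \emph{A local scalar-tensor theory of any order obeys the viscosity law if and only if, near every jet,}
\be
S=\int d^4x\sqrt{|g|}\;{\cal L}_F+S_0,\label{thm1}
\ee
\emph{where $F=F(\phi)\neq0$ and $S_0$ is unchanged by compactly supported variations of $h_{ij}$ that preserve $\det h_{ij}$. The coupling in \eqref{split} must be this $F$, and $\eta=\dot F/2$.}

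\medskip
This class still contains theories of every order. The Lagrangian of $S_0$ may be any function of the scalars obtained from $\phi$, $X$ and $\theta$ by repeated use of $u^\mu\nabla_\mu$ and of the bracket $\epsilon^{\mu\nu\lambda\sigma}u_\mu\nabla_\nu f_1\nabla_\lambda f_2\nabla_\sigma f_3$. We now show that the heat law cuts this tower down to \eqref{main}.

\section{equivalence between scalar-tensor theories and Eckart fluids}\label{sec-5}

Consider an Eckart theory, written as in \eqref{thm1}. Let $\rho_0$ and $p_0$ be the energy density and pressure of $S_0$, and put $J=vq$ and $\Phi=Np_0$. Then
\be
\delta S_0=\int dt\,d^3x\left(-v\rho_0\,\delta N+J\cdot\delta\beta+\Phi\,\delta v\right).
\ee
A time-dependent spatial diffeomorphism acts as $\delta N=\xi\cdot dN$, $\delta\beta=\D\xi$, $\delta v=v\dv\xi$. The invariance of $S_0$ gives the off-shell identity
\be
\D J+v\rho_0\,dN+v\,d\Phi=0.\label{noether}
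\ee
Where $dN\neq0$, it determines $\rho_0$ from $q$ and $\Phi$. Our task is thus to find a function $\cP(t,N,z,\vartheta)$, with vanishing Hessian determinant in $(z,\vartheta)$, that reproduces $q$ and $\Phi$ through \eqref{calP}.

We first show that every non-empty open set of jets contains a non-empty open subset on which such a $\cP$ exists. For this purpose we may shrink the set freely. In particular we may assume that $dN\wedge dz\neq0$.

One case is immediate. If $q\wedge dN$ vanishes on the whole open set, then $q=\lambda\,dN$ with $\lambda$ a local function, and \eqref{noether} becomes
\be
d\Phi=-\lambda\,dz-\left(\D\lambda+\vartheta\lambda+\rho_0\right)dN.
\ee
By Lemma 1, $\Phi=\Phi(t,N,z)$, and then $\lambda=-\Phi_{,z}$. So $\cP=\Phi$ does the job. From here on we assume that $q\wedge dN\neq0$.

\subsection{The temperature is a local function}

Label the axes so that $q_3\neq0$, and let $A=1,2$. The vectors $W_A=\der_A+\lambda_A\der_3$, with $\lambda_A=-q_A/q_3$, span the kernel of $q$. Condition \eqref{frob} reads $W_1\lambda_2=W_2\lambda_1$, or $[W_1,W_2]=0$. Define
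\be
\hat W_Af=W_Af-(\der_3\lambda_A)f,\qquad\text{so that}\qquad[W_A,f\der_3]=(\hat W_Af)\,\der_3.
\ee
The two operators $\hat W_A$ commute, by the Jacobi identity. The variation of the integrability condition is
\be
\hat W_1\,\delta\lambda_2=\hat W_2\,\delta\lambda_1.\label{koszul}
\ee

We solve this by the usual Koszul argument. Let $m$ be the larger of the orders of the operators $\delta\lambda_A$, and let $l_A$ be their symbols of order $m$. The symbols $k_A$ of $W_A$ are independent linear forms, and \eqref{koszul} gives $k_1l_2=k_2l_1$. Hence $l_A=k_Ar$ for some polynomial $r$, with $r=0$ if $m=0$. Subtract from $\delta\lambda_A$ the composition of $\hat W_A$ with an operator of symbol $r$. This lowers $m$ and preserves \eqref{koszul}. By induction there is a linear differential operator $\Theta$, whose coefficients are local functions, such that
\be
\delta_e\lambda_A=-\hat W_A\Theta[e].
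\ee

At fixed $t$, consider the one-form $\varpi=dx^3-\lambda_Adx^A+\Theta$ on jet space. Here $\Theta$ is regarded as the form that vanishes on the total derivatives $\der_i$ and takes the value $\Theta[e]$ on $\delta_e$. The kernel of $\varpi$ is spanned by the $W_A$ and the vectors $\hat\delta_e=\delta_e-\Theta[e]\,\der_3$, with $e$ running over field-independent variations. These vectors commute. First,
\be
[W_A,\hat\delta_e]=-\left(\delta_e\lambda_A+\hat W_A\Theta[e]\right)\der_3=0.
\ee
Second, $[\hat\delta_e,\hat\delta_{e'}]=C[e,e']\,\der_3$ for a bilinear differential operator $C$. The Jacobi identity with $W_A$ gives $\hat W_AC=0$, so $C=0$ by (S).

Thus $\varpi\wedge d\varpi=0$. The form $\varpi$ involves only finitely many jet coordinates, so the ordinary Frobenius theorem applies, with $t$ as a parameter. It yields a local function $y$ whose differential is a non-zero multiple of $\varpi$. This means that $W_Ay=0$ and $\der_3y\neq0$. Therefore
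\be
q=\kappa\,dy,\qquad\kappa\neq0,\qquad dy\wedge dN\neq0,
\ee
where $\kappa$ and $y$ are local functions.

Put $Y=v\kappa$, so that $J=Y\,dy$, and put $\Psi=\Phi+\kappa\,\D y$. The identity \eqref{noether} becomes
\be
d\Psi=\D y\,d\kappa-\frac{\D Y}{v}\,dy-\rho_0\,dN,\qquad\frac{\D Y}v=\D\kappa+\vartheta\kappa.\label{dPsi}
\ee

\subsection{The conductivity is a function of $\phi$, $X$ and the temperature}

We claim that $dN\wedge dy\wedge d\kappa=0$. This is the main step. Suppose, to the contrary, that this form is non-zero on some open set. Then $(N,y,\kappa)$ are coordinates on the slices. Let $\der_N$, $\der_y$, $\der_\kappa$ be the corresponding commuting vector fields. By \eqref{dPsi},
\be
\der_\kappa\Psi=\D y,\qquad\der_y\Psi=-\D Y/v.\label{hamilton}
\ee

In this subsection we vary only the shift, $\delta\beta=s$, so that $\delta N=\delta v=0$. Define
\be
\zeta=\delta y\,\der_y+\delta\kappa\,\der_\kappa,\qquad\psi=\delta\Psi-\zeta(\Psi),\qquad b=-\dv\zeta,
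\ee
where $\zeta(f)=\zeta\cdot df$. The quantities $\psi$ and $b$ are the convective variations, familiar from fluid mechanics, of $\Psi$ and of the logarithm of the volume element at fixed $(N,y,\kappa)$. The operation $f\mapsto\delta f-\zeta(f)$ commutes with $\der_N$, $\der_y$, $\der_\kappa$. Applying it to \eqref{hamilton} gives
\begin{align}
\der_\kappa\psi&=\D\delta y-s\cdot dy-\zeta(\der_\kappa\Psi),\label{lin1}\\
\der_y\psi&=-v^{-1}\D\delta Y+\dv(\kappa s)-\zeta(\der_y\Psi),\qquad\delta Y=v\,\delta\kappa.\label{lin2}
\end{align}
We shall show that the ratio of the symbols of $b$ and $\psi$ has a pole, and that a certain change of the shift moves the pole while leaving the ratio fixed.

\medskip\noindent\emph{Step 1: a reciprocity relation.} Let $s_1$ and $s_2$ have compact support. Using \eqref{lin1} and \eqref{lin2} and integrating by parts, we get
\begin{align}
\int v\,\psi_1b_2&=\int v\left(\delta_2y\,\der_y\psi_1+\delta_2\kappa\,\der_\kappa\psi_1\right)\nonumber\\
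&=\int\left(\delta_1Y\,\D\delta_2y+\delta_2Y\,\D\delta_1y-s_1\cdot\delta_2J-v\,\zeta_1^a\zeta_2^b\,\der_a\der_b\Psi\right),
\end{align}
where $a,b$ run over $y,\kappa$ and the measure is $dt\,d^3x$. Since $J=\delta S_0/\delta\beta$, the integral of $s_1\cdot\delta_2J$ is symmetric by the Helmholtz conditions. The rest is manifestly symmetric. Hence
\be
\int v\left(\psi_1b_2-b_1\psi_2\right)=0.\label{recip}
\ee

\medskip\noindent\emph{Step 2: the symbols.} Take $s=f\der_y$, and regard $\delta y$, $\delta\kappa$, $\psi$ and $b$ as operators acting on the function $f$. Let $\tau,k_N,k_y,k_\kappa$ be the symbols of $\D,\der_N,\der_y,\der_\kappa$. They are four independent linear forms. Let $m\ge0$ be the least integer that bounds the orders of $\delta y$ and $\delta\kappa$ on our open set. A subscript $m$ will denote the symbol of order $m$.

By \eqref{lin1}, $\psi$ has order at most $m$ and $k_\kappa\psi_m=\tau(\delta y)_m$. If $m=0$ this forces $\psi=0$, and then \eqref{lin2} gives $\tau(\delta\kappa)_0=\kappa k_y$, which is impossible. So $m\ge1$, and \eqref{lin2} gives $k_y\psi_m=-\tau(\delta\kappa)_m$. It follows that
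\be
\psi_m=\tau r,\qquad(\delta y)_m=k_\kappa r,\qquad(\delta\kappa)_m=-k_yr,\label{symbols}
\ee
for a polynomial $r$ of degree $m-1$. After shrinking the open set, $r$ is nowhere the zero polynomial. The terms of order $m+1$ in $b$ cancel by \eqref{symbols}, so $b$ has order at most $m$.

To find $b_m$ we use the identity $\D b=-\dv(\D\zeta)-\zeta(\vartheta)$. The components of the vector $\D\zeta$ follow from \eqref{hamilton}, \eqref{lin1} and \eqref{lin2}:
\be
(\D\zeta)^N=-\zeta(z),\qquad(\D\zeta)^y=\der_\kappa\psi+f,\qquad(\D\zeta)^\kappa=-\der_y\psi+\dv(\kappa s)+\kappa\,\zeta(\vartheta).
\ee
The second derivatives of $\psi$ cancel in the divergence. The terms of order $m+1$ then give $\tau b_m=rQ$, with
\be
Q=k_N\left(k_\kappa\der_yz-k_y\der_\kappa z\right)+\left(\text{a quadratic form in }\tau,k_y,k_\kappa\right).
\ee
The term $\dv(\kappa s)$ contributes only when $m=1$. In that case $r$ is a non-zero function, and the contribution to $Q$ is $-\kappa k_yk_\kappa/r$. Since $dN\wedge dz\neq0$, the part of $Q$ that contains $k_N$ is not zero. Therefore
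\be
\frac{b_m}{\psi_m}=\frac Q{\tau^2},\qquad\text{and $\tau$ does not divide $Q$.}\label{pole}
\ee

\medskip\noindent\emph{Step 3: a variation that the fluid does not see.} For a fixed function $\chi(t,x)$, let
\be
s_*^i=Y^{-1}\varepsilon^{ijk}\der_jy\,\der_k\chi,\qquad V\equiv\delta_{s_*},
\ee
where $\varepsilon^{ijk}$ is the permutation symbol. We have $s_*\cdot dy=0$ and $\der_i(Ys_*^i)=0$. So $\int s_*\cdot\delta_sJ=0$ for every compactly supported $s$, and the Helmholtz conditions give
\be
0=VJ=(VY)\,dy+Y\,d(Vy).
\ee
Contracting with $\der_\kappa$ gives $\der_\kappa(Vy)=0$. Since $Vy$ is a linear differential operator acting on $\chi$, (S) gives $Vy=0$, and then $V\kappa=0$. Equation \eqref{lin1} for $s_*$ reduces to $\der_\kappa(V\Psi)=0$, so $V\Psi=0$ as well. Thus $V$ annihilates $N,v,y,\kappa,\Psi$ and all their partial derivatives. In particular it annihilates the components of $\der_N$, $\der_y$, $\der_\kappa$.

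Return to $s=f\der_y$, with $f$ of compact support. As $Vs=0$, we have $[\delta_s,V]=\delta_{\tilde s}$, where $\tilde s=\delta_ss_*$ is again a compactly supported variation of the shift. Hence $V\delta_sy=-\delta_{\tilde s}y$, and likewise for $\kappa$ and $\Psi$. Let $V\psi$ and $Vb$ be the operators obtained by applying $V$ to the coefficients of $\psi$ and $b$. Then $(V\psi)f$ and $(Vb)f$ are the values of $\psi$ and $b$ for the variation $-\tilde s$. We apply \eqref{recip} to the pair $-\tilde s$ and $f'\der_y$:
\be
\int v\left[(V\psi)f\;bf'-(Vb)f\;\psi f'\right]=0\qquad\text{for all test functions }f,f'.
\ee
This is the operator identity $b^\dagger V\psi=\psi^\dagger Vb$. Its symbol of order $2m$ is $b_mV\psi_m=\psi_mVb_m$. By \eqref{pole}, this says that $V(Q/\tau^2)=0$.

On the other hand $\D=\der_t-\pounds_\beta$, so $V\tau=-k_*$, where $k_*$ is the symbol of $s_*^i\der_i$. It is a linear form in $k_N$ and $k_\kappa$, and it is non-zero for a suitable $\chi$. We arrive at
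\be
\tau\,VQ=-2k_*Q.
\ee
The linear form $\tau$ divides neither $k_*$ nor $Q$. This contradiction proves the claim. By Lemma 1,
\be
\kappa=\kappa(t,N,y).\label{state}
\ee

\subsection{The Lagrangian}

By \eqref{state} and \eqref{dPsi}, $d\Psi$ is a combination of $dN$ and $dy$. Lemma 1 gives $\Psi=B(t,N,y)$, and the coefficient of $dy$ in \eqref{dPsi} gives
\be
B_{,y}+\kappa_{,t}+\kappa_{,N}z+\kappa\vartheta=0.\label{aux}
\ee
Choose $M(t,N,y)$ with $M_{,y}=\kappa$, and define
\be
\hat\cP(t,N,z,\vartheta;y)=B+M_{,t}+M_{,N}z+M\vartheta.
\ee
Equation \eqref{aux} states that $\hat\cP_{,y}=0$ on all configurations. Varying it with respect to $v$ alone gives $\hat\cP_{,yy}\,\delta y+\kappa\,\delta\vartheta=0$, so $\hat\cP_{,yy}\neq0$. By the implicit function theorem, $y$ is a function of $(t,N,z,\vartheta)$.

Let $\cP$ be the result of inserting this function into $\hat\cP$. Then $\cP_{,\vartheta}=M$ and $\cP_{,z}=M_{,N}$. At fixed $t$ and $N$ both depend on the single variable $y$, so the Hessian determinant of $\cP$ in $(z,\vartheta)$ vanishes. Moreover \eqref{calP} gives
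\be
q'=dM-M_{,N}dN=\kappa\,dy=q,\qquad Np'=\cP-\vartheta M-\D M=B-\kappa\,\D y=\Phi,
\ee
as required.

We have obtained a suitable function, call it $\cP'$, on a neighbourhood of each jet of an open dense set. It remains to join these functions and to include the exceptional jets. Use $z,\vartheta,\der_1z,\der_1\vartheta$ as jet coordinates in place of $\der_tN,\der_tv,\der_1\der_tN,\der_1\der_tv$, and take a box around an arbitrary jet. The functions
\be
\alpha_1=\frac{\der q_1}{\der(\der_1\vartheta)},\qquad\alpha_2=\frac{\der q_1}{\der(\der_1z)}
\ee
are smooth on the box. By \eqref{calP}, they equal $\cP'_{,\vartheta\vartheta}$ and $\cP'_{,\vartheta z}$ on each of the small neighbourhoods. By continuity they depend only on $(t,N,z,\vartheta)$, and satisfy $\alpha_{1,z}=\alpha_{2,\vartheta}$, on the whole box. Choose $\bar M(t,N,z,\vartheta)$ with $\bar M_{,\vartheta}=\alpha_1$ and $\bar M_{,z}=\alpha_2$, and set
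\be
\cP=\Phi+\vartheta\bar M+\D\bar M.
\ee
On each small neighbourhood $\bar M=\cP'_{,\vartheta}+c(t,N)$ for some function $c$. Hence $v\cP=v\cP'+\D(vc)$ there. The last term is a divergence, and it is affine in $z$ and $\vartheta$. By continuity, on the whole box $\cP$ depends only on $(t,N,z,\vartheta)$, has vanishing Hessian determinant, and has the same field equations as $S_0$.

Finally put $P=\cP/N+\dot F\theta$. The added term is linear in $\theta$, and $(z,\vartheta)$ is linear in $(\dot X,\theta)$, so $\Delta=0$. Together with section \ref{sec-2}, this proves our main result.

\medskip\noindent\textbf{Theorem 2.} \emph{A local scalar-tensor theory of any order is an Eckart theory if and only if every jet in its domain has a neighbourhood on which the theory is equivalent to}
\be
{\cal L}=\tfrac12F(\phi)R+P(\phi,X,\theta,\dot X),\qquad F\neq0,\qquad P_{,\theta\theta}P_{,\dot X\dot X}=P_{,\theta\dot X}^2.
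\ee
\emph{Its effective fluid is then given by \eqref{quantities}.}

\subsection{Particular cases}

The following statements are local. We use the fact that $M\theta+\dot M=\nabla_\mu(Mu^\mu)$ is a divergence for any $M(\phi,X)$.

\begin{enumerate}

\item{\it Inertial heat flux.} Suppose that the viscosity law holds and that $q_\mu$ is parallel to $\dot u_\mu$. Then \eqref{frob} holds, and \eqref{quantities} gives $P_{,\theta\theta}=P_{,\theta\dot X}=0$. The term linear in $\theta$ can be integrated by parts. The theories with this property are therefore exactly ${\cal L}=F(\phi)R/2+P(\phi,X,\dot X)$.

\item{\it Perfect fluids.} If $\pi_{\mu\nu}=0$ and $q_\mu=0$, then $F$ is constant and the previous case applies, with $P_{,\dot X}=0$. So GR with k-essence is the only local scalar-tensor theory whose effective fluid is perfect in the frame of the scalar field.

\item{\it Viable Horndeski theories.} In \eqref{quantities}, third derivatives of $\phi$ enter $p$ through $P_{,\theta\theta}\dot\theta+P_{,\theta\dot X}\ddot X$, and they enter $\rho$ through $P_{,\theta\dot X}\dot\theta+P_{,\dot X\dot X}\ddot X$. The third derivatives contained in $\dot\theta$ and $\ddot X$ are independent. So the equations are of second order only if $P$ is affine in $\theta$ and $\dot X$. Such a $P$ is equivalent to $G_2-G_3\nabla^2\phi$, because $-G_3\nabla^2\phi$ differs from $\sqrt{2X}\,G_{3,X}\dot X-2XG_{3,\phi}$ by a divergence. Thus ${\cal L}_\text{vhorn}$, with $F=2G_4$, gives all the Eckart theories with second-order equations.

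\item{\it Degenerate theories.} For a foliation with unit normal $n^\mu$, the kinetic matrix of Ref.~\cite{langlois} is the Hessian of the Lagrangian with respect to the extrinsic curvature and the velocity $U$ of $n^\mu\nabla_\mu\phi$. This velocity enters $\nabla_\mu\nabla_\nu\phi$ as $Un_\mu n_\nu$. The term $FR/2$ gives a non-degenerate block in the extrinsic curvature and does not involve $U$. Since $\Delta=0$, the Hessian of $P$ is $\pm(c_1\delta\theta+c_2\delta\dot X)^2$. The matrix is degenerate exactly when $U$ is absent from this linear form, that is, when
\be
c_1(\gamma^2-1)-2Xc_2\gamma^2=0,\qquad\gamma=|u_\mu n^\mu|.
\ee
Degeneracy for all foliations forces $c_1=c_2=0$, which is ${\cal L}_\text{vhorn}$ again. Degeneracy for $n^\mu=u^\mu$ alone \cite{udhost} forces $c_2=0$, which leaves ${\cal L}=F(\phi)R/2+P(\phi,X,\theta)$. This extends to all orders the degeneracy results that Ref.~\cite{pereira} obtained for its family of operators.

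\item{\it Temperature gradients.} For the last theories $q_\mu=D_\mu(P_{,\theta}-\dot F)$. The heat law holds with
\be
{\cal K}=\frac1{\sqrt{2X}},\qquad{\cal T}=\sqrt{2X}\left(y_0+\dot F-P_{,\theta}\right),
\ee
where $y_0$ is a constant. When $P_{,\theta\theta}\neq0$, the temperature depends on the expansion and its gradient is not tied to the acceleration. An energy flow along the gradient of the expansion is familiar from imperfect dark matter \cite{mirzagholi}.

\item{\it Viable beyond Horndeski theories.} For ${\cal L}_\text{vbhorn}$ in \eqref{viable},
\be
E_{\langle\mu\nu\rangle}=2fG_{\langle\mu\nu\rangle}-2\nabla_{\langle\mu}\nabla_{\nu\rangle}f+\frac{3f_{,X}^2}{f}\nabla_{\langle\mu}X\nabla_{\nu\rangle}X.
\ee
Only the first term contains $\der_t^2h_{ij}$. By Theorem 1, the viscosity law requires $2f=F(\phi)$. So if $f_{,X}\neq0$, the fluid found in Ref.~\cite{quiros} does not obey this law, and no other choice of the effective coupling can repair it.

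\end{enumerate}

\section{the cosmological fluid}\label{sec-6}

On a Friedmann--Robertson--Walker background with a homogeneous scalar field, isotropy forces $q_\mu=0$ and $\pi_{\mu\nu}=0$ in any covariant theory.\footnote{The anisotropic stress proportional to $\ddot\phi\,h_{\mu\nu}$ reported for viable Horndeski theories in the October 2019 preprint \cite{quiros} is not trace-free, and it belongs to the pressure.} The background alone therefore cannot test the two laws. For an Eckart theory, its energy density and pressure follow from \eqref{quantities} with $\theta=3H$.

The perturbations do test them. Theorem 1 holds near every jet, including the homogeneous and isotropic ones. In any theory that obeys the viscosity law and is smooth at the background, the trace-free equation is therefore exactly
\be
F(\phi)\,G_{\langle\mu\nu\rangle}+\dot F\sigma_{\mu\nu}=T^\text{mat}_{\langle\mu\nu\rangle}.
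\ee
Take $h_{ij}=a^2(\delta_{ij}+\gamma_{ij})$ with $\gamma_{ij}$ transverse and trace-free, and matter without anisotropic stress. To first order $\sigma_{ij}=a^2\dot\gamma_{ij}/2$ and $G_{\langle ij\rangle}=a^2(\ddot\gamma_{ij}+3H\dot\gamma_{ij}-a^{-2}\der_k\der_k\gamma_{ij})/2$, where the dot is the derivative with respect to cosmic time. Hence
\be
\ddot\gamma_{ij}+\left(3H+\frac{2\eta}F\right)\dot\gamma_{ij}-\frac{1}{a^2}\der_k\der_k\gamma_{ij}=0.
\ee
Gravitational waves travel at the speed of light, with no dispersion or birefringence, and the only correction is the damping by the shear viscosity. Within the Horndeski class, the link between a Newtonian fluid and luminal propagation was found in Ref.~\cite{miranda}. We see that it holds at every derivative order, and that it needs only the law \eqref{visc}.

\section{discussion and conclusion}\label{sec-7}

We have found all the local theories of one scalar field and a metric that are equivalent to GR with an Eckart fluid. The viscosity law forces the effective coupling to be a function of $\phi$, and it makes the rest of the action depend on the spatial metric only through the volume element. The heat law then forces the Lagrangian to be of second order and to satisfy a Monge--Amp\`ere equation. No higher curvature invariant, derivative of the curvature or higher derivative of $\phi$ can give a further example, alone or through cancellations.

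Both laws are needed. The theories listed after Theorem 1 obey the viscosity law at arbitrarily high order. In the other direction, adding the square of the intrinsic scalar curvature of the slices to an Eckart theory does not change the heat flux, because this term does not involve the shift. By Theorem 1 it does violate the viscosity law.

The proof also gives some thermodynamic structure that was not assumed. Wherever the heat flux is not parallel to the acceleration, the temperature can be chosen to be a local function of $\phi$, $X$, $\theta$ and $\dot X$. By \eqref{state}, the conductivity is then a function of $\phi$, $X$ and ${\cal T}$. From \eqref{dPsi} and \eqref{LF},
\be
\rho=\kappa_{,N}\D y-B_{,N},\qquad p=\frac{B-\kappa\,\D y}{N}+\frac23\dot F\theta,\qquad y=N{\cal T}.
\ee
These expressions are affine in $\dot{\cal T}$, $\dot X$ and $\theta$, with coefficients that depend only on $\phi$, $X$ and ${\cal T}$. This is the form of the constitutive relations of first-order hydrodynamics in a general frame \cite{kovtun}. We make no claim about the causality or the stability of these fluids.

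Our results concern timelike gradients, the 4-velocity of the scalar field, and laws that hold off shell. Laws that hold only on particular solutions are a different question. The classification also refers to a given metric. For example, ${\cal L}_\text{vbhorn}$ is conformally related to a Horndeski theory through $\tilde g_{\mu\nu}=2fg_{\mu\nu}$ when this map is invertible \cite{zuma}, and Theorem 2 can be applied to $\tilde g_{\mu\nu}$ instead. Whether a similar classification exists for several scalar fields, where the choice of 4-velocity is no longer unique, remains open.

\end{document}
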